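\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PR}{\mathrm{PR}}

\title{The Sharp Remainder in the Trace Form of the\\ Expected Optimism in Quantile Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giessing and He approximate the expected optimism of a possibly misspecified quantile regression with $p$ predictors by a trace, with a remainder of order $(p/n)^{5/4}$ times logarithmic factors. We find the exact worst-case order of this remainder for well-conditioned models whose estimator has bounded mean squared error. If the conditional density is $\alpha$-H\"older, $0<\alpha\le1$, the remainder is $O((p/n)^{1+\alpha/2})$ for all $p\le n$. There are no logarithmic factors, and the norm of the predictor vector needs only six moments. The order is attained for every $\alpha$, and the exponent $3/2$ cannot be raised even for infinitely differentiable densities. As an application we give a bandwidth-free estimate of the predictive risk.

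\medskip\noindent
\emph{Keywords:} Quantile Regression, Misspecification, Expected Optimism, Leave-One-Out.\\
\emph{JEL:} C14, C52, C53.
\end{abstract}

\section{Introduction}
A fitted model looks better on its training sample than on new data. The average size of this gap, called the expected optimism by \citet{efron1983}, is what covariance penalties and Akaike-type criteria try to remove. For smooth likelihoods its leading term is the trace of \citet{takeuchi1976}. The check loss of quantile regression \citep{koenker1978} has a kink, so the usual Taylor expansion does not say how accurate that trace is.

\citet{giessing2018} address this question for misspecified models with up to $m$ predictors, taken from a collection $\mathcal M$. Their Theorem 2 gives the trace form with remainder
\begin{equation}\label{eq:GH}
O\Big(\lambda_n^{-2}\big(m\log|\mathcal M|\,\log\log n/n\big)^{5/4}\Big),
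\end{equation}
where $\lambda_n$ bounds the spectrum of the density-weighted Gram matrix from below and the conditional density is $\alpha$-H\"older with $\alpha\in[1/2,1]$. The exponent arises as $1/2+3/4$: the score is multiplied by the remainder of a Bahadur representation.

In this paper we take $\lambda_n$ bounded away from zero and replace \eqref{eq:GH} by $O((m/n)^{1+\alpha/2})$, for every $\alpha\in(0,1]$ and every $m\le n$. Our conditions on the distribution are weaker than theirs. We add a mild moment condition on the estimator, without which the optimism can be infinite. We then show that the new rate is optimal, and that it saturates at $(m/n)^{3/2}$ however smooth the density is.

We know of no earlier improvement of the exponent $5/4$. Bahadur representations in growing dimension are given by \citet{belloni2019} and, for local bases, by \citet{cattaneo2024}. The latter reach the optimal Bahadur exponent $3/4$, but inserting it in the argument above again yields $5/4$. \citet{franguridi2020} derive a higher-order expansion in fixed dimension and compute the bias of its leading terms. \citet{bai2021} and \citet{gibbs2025} study coverage when the dimension is proportional to $n$, under more specific designs. For least squares on localized bases, \citet{saumard2012} shows that the true and empirical excess risks are equivalent.

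Our proof uses no Bahadur representation. It rests on a leave-one-out formula for the dual variables of the fit, which are the regression rank scores of \citet{gutenbrunner1992} up to a shift. The link between these variables and leave-one-out fits is central in \citet{gibbs2025}, and leave-one-out analysis of robust regression was developed by \citet{elkaroui2013}. Other borrowed ideas are credited where they are used.

Section~\ref{sec:frame} sets out the framework and assumptions. Section~\ref{sec:main} contains the upper and lower bounds. Section~\ref{sec:est} turns them into an estimate of the predictive risk, and Section~\ref{sec:concl} concludes. All proofs of the numbered results are in the Appendix.

\section{Misspecified quantile regression and predictive risk}\label{sec:frame}
\subsection{Notation and framework}
The observations $(Y_i,X_i)$ are copies of $(Y,X)$, whose law may depend on $n$. A model is a vector of predictors $Z=Z(X)\in\R^p$. Fix $\tau\in(0,1)$, and let $\varphi(u)=\tau-1\{u<0\}$ and $\rho(u)=u\varphi(u)$. Let $\theta^*$ minimize $\E[\rho(Y-Z'\theta)-\rho(Y)]$ over $\R^p$, and call the minimum $\PR^*$. We do not assume that $Z'\theta^*$ is the conditional quantile of $Y$. Put $e=Y-Z'\theta^*$ and $\psi=\varphi(e)$, and let $f(\cdot\mid X)$ be the conditional density of $e$. Then $\E[\psi Z]=0$.

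Given a closed convex set $\Theta\subseteq\R^p$, possibly all of $\R^p$, the estimator $\hat\theta_k$ minimizes $\sum_{i\le k}\rho(Y_i-Z_i'\theta)$ over $\Theta$. If there are several minimizers, we take the one of least Euclidean norm.

\subsection{Predictive risk and expected optimism}
With $(Y,X)$ independent of the sample, the predictive risk and the expected optimism are
\[
\PR_n=\E\big[\rho(Y-Z'\hat\theta_n)-\rho(Y)\big],\qquad
b_n=\PR_n-\E\Big[\frac1n\sum_{i=1}^n\big(\rho(Y_i-Z_i'\hat\theta_n)-\rho(Y_i)\big)\Big].
\]
The trace form is
\[
T_n=\frac1n\tr(D_0^{-1}D_1),\qquad D_0=\E[f(0\mid X)ZZ'],\qquad D_1=\E[\psi^2ZZ'].
\]

\subsection{Technical assumptions}
Let $K\ge1$, $R\ge1$ and $\alpha\in(0,1]$.
\begin{itemize}\itshape
\item[(C1)] The observations are independent and identically distributed.
\item[(C2)] Almost surely, $f(t\mid X)\le K$ and $|f(t\mid X)-f(0\mid X)|\le K|t|^\alpha$ for all $t$.
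\item[(C3)] $\E[ZZ']\preceq KI$ and $D_0\succeq K^{-1}I$.
\item[(C4)] $\E\|Z\|^6\le Kp^3$.
\item[(C5)] $\Theta$ contains the ball of radius $1/K$ about $\theta^*$. For every $k\ge n$, the estimator based on $k$ draws from the same law exists and satisfies $\E\|\hat\theta_k-\theta^*\|^2\le R^2$.
\end{itemize}
When $\lambda_n$ is bounded away from zero, (A1)--(A6) of \citet{giessing2018} imply (C1)--(C4) for large $n$. In particular, (C4) follows from bounded sixth moments of the coordinates of $Z$, where they ask for $8+\delta$ moments. We need no lower bound on $f(0\mid X)$ and no higher moments of the projections $Z'w$. Thus normalized splines and cell indicators are allowed.

Condition (C5) asks for boundedness only, not for consistency. It holds automatically if $\Theta$ contains the stated ball and has diameter at most $R$. The next result gives a sufficient condition for the unconstrained estimator, and shows that (C5) cannot simply be dropped.

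\begin{proposition}[The Moment Condition on the Estimator]\label{prop:C5}
Let $\Theta=\R^p$.
\begin{itemize}
\item[(i)] Assume (C1), (C3), (C4) and $\E e^4\le K$. Assume also that, for some $\beta\in(0,1]$, $\Pr(|Z'w|\le t)\le Kt^\beta$ for all unit vectors $w$ and all $t>0$. If $n\ge36p/\beta$, then (C5) holds with $R$ depending only on $(\tau,K,\beta)$.
\item[(ii)] There is a correctly specified median regression with one bounded predictor and independent standard normal errors for which $b_n=\infty$ for every $n$.
\end{itemize}
\end{proposition}
The small-ball condition in (i) is the one used by \citet{mourtada2022} for least squares, and it covers well-conditioned Gaussian designs. Part (ii) shows that \eqref{eq:GH} also needs a condition of this kind.

\section{The remainder of the trace form}\label{sec:main}
\subsection{The upper bound}
\begin{theorem}[Trace and Covariance Forms with Sharp Remainder]\label{thm:main}
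Suppose that (C1)--(C5) hold, $n\ge2$ and $p\le n$. There is a constant $C=C(\tau,\alpha,K)$ such that
\[
|b_n-T_n|\le CR\Big(\frac pn\Big)^{1+\alpha/2}.
\]
The same bound holds for the absolute values of
\[
\tr\operatorname{Cov}\Big(\frac1n\sum_{i=1}^n\psi_iZ_i,\ \hat\theta_n\Big)-T_n
\qquad\text{and}\qquad \PR_n-\PR^*-\frac{T_n}2 .
\]
\end{theorem}

We make three comments. First, the constant does not depend on the model. Over any collection of models of size at most $m$ that satisfy the assumptions, the remainder is therefore $O((m/n)^{1+\alpha/2})$, whatever the number of models. Compared with \eqref{eq:GH}, the exponent is larger for every $\alpha>1/2$, the logarithms are gone, and the range $\alpha<1/2$ is new. The covariance form in Theorem 1 of \citet{giessing2018} improves in the same way.

Second, (C2) and (C3) give $T_n\asymp p/n$. For bounded $R$, it follows that $b_n/T_n\to1$ whenever $p/n\to0$.

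Third, the optimism splits into two equal parts, up to the same error. The predictive risk exceeds $\PR^*$ by $T_n/2$, and the expected in-sample risk falls short of $\PR^*$ by $T_n/2$.

\begin{remark}\label{rem:lambda}\normalfont
We do not track the dependence on the smallest eigenvalue of $D_0$, so we claim no improvement when $\lambda_n\to0$. The dependence in \eqref{eq:GH} does not hold on the whole range allowed there. Take $Z=1$, $\tau=1/2$, $n$ odd and $\lambda_n=(\log\log n/n)^{1/4}$. Let $Y$ have a symmetric, uniformly Lipschitz density on $[-3,3]$ that equals $(\lambda_n-|t|)_+$ on $[-1,1]$. Then $\Pr(Y\ge1)=(1-\lambda_n^2)/2$. By the Berry--Esseen theorem, the sample median exceeds $1$ with probability at least $1/\log n$ for large $n$. On that event the excess risk is at least $\lambda_n^2/4$, so $b_n\ge n^{-1/2}/(4\log n)$. Both $T_n$ and \eqref{eq:GH} are $n^{-3/4+o(1)}$.
\end{remark}

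\subsection{Optimality}
\begin{theorem}[Lower Bounds]\label{thm:lower}
In each part below, the model is correctly specified, $Y$ and the coordinates of $Z$ are uniformly bounded, and $\Theta=\R^p$. Conditions (C1)--(C5) hold, and the constants $K$, $R$ and $c>0$ do not depend on $(n,p)$.
\begin{itemize}
\item[(i)] Let $\tau\in(0,1)$ and $\alpha\in(0,1]$. For all $1\le p\le cn$ there is a model with a globally $\alpha$-H\"older conditional density such that $|b_n-T_n|\ge c(p/n)^{1+\alpha/2}$.
\item[(ii)] Let $\tau=1/2$. For all $2\le p\le cn$ there is a model with an infinitely differentiable conditional density, each derivative being bounded uniformly in $(n,p,X)$, such that $|b_n-T_n|\ge c(p/n)^{3/2}$.
\end{itemize}
\end{theorem}
By part (i), $5/4$ is the correct exponent exactly when $\alpha=1/2$. Part (i) also shows that the trace form can have a non-vanishing relative error when $p/n$ tends to a small positive limit. Part (ii) is due to the discreteness of the fit. A slight change in the predictors moves the estimate by one spacing of the data, in a direction correlated with its error, while $T_n$ hardly changes. Smoothness of the density does not remove this effect.

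\section{A de-biased estimator of the predictive risk}\label{sec:est}
The third comment after Theorem~\ref{thm:main} suggests a half-sample correction in the manner of \citet{quenouille1949}. It needs no density estimate. Let $n$ be even, and let $V$, $V_1$ and $V_2$ be the minimal in-sample risks on the whole sample and on its two halves. Each is the minimum over $\Theta$ of an average of $\rho(Y_i-Z_i'\theta)-\rho(Y_i)$. Define
\[
\hat b_n=2V-V_1-V_2\ge0,\qquad \widehat{\PR}_n=V+\hat b_n .
\]

\begin{theorem}[De-biased Predictive Risk]\label{thm:est}
Let $n\ge4$ and $p\le n/2$, and suppose that (C1)--(C5) hold with $n/2$ in place of $n$. Then
\[
|\E\widehat{\PR}_n-\PR_n|\le CR(p/n)^{1+\alpha/2}.
\]
If moreover $\E Y^2\le R^2$ and $\|\theta^*\|\le R$, then $\operatorname{Var}(\widehat{\PR}_n)\le CR^2/n$.
\end{theorem}
For a given model with bounded $R$, the estimate is thus $\sqrt n$-consistent when $p=O(n^{(1+\alpha)/(2+\alpha)})$. For Lipschitz densities this allows $p=O(n^{2/3})$, whereas a remainder of order $(p/n)^{5/4}$ allows $p=O(n^{3/5})$.

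\section{Conclusion}\label{sec:concl}
For well-conditioned quantile regressions, misspecified or not, the worst-case error of the trace form is of exact order $(p/n)^{1+\alpha/2}$, and further smoothness does not lower it below $(p/n)^{3/2}$. Two questions remain open. One is the sharp dependence on a vanishing eigenvalue of $D_0$. The other is whether faster rates hold for a smooth law that does not change with $n$, since the laws in Theorem~\ref{thm:lower}(ii) do.

\appendix
\section{Proofs}
Write $\kappa=p/n\le1$, $r_n=R\kappa^{1+\alpha/2}$ and $H=D_0$. Constants $C$ and $c$ depend only on $(\tau,\alpha,K)$, and $C_\epsilon$ may also depend on $\epsilon\in(0,1)$. We write $P_k$ for the average over $k$ observations, $P$ for integration over a new observation with the sample held fixed, and $\E_e$ for integration over one residual given its covariate and all other data. By (C3), $\|P(gZ)\|^2\le KPg^2$ for every function $g$. The $\sigma_i$ are independent Rademacher signs.

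We use three published inequalities.
\begin{itemize}
\item[(T1)] \citep[Theorem 21.1]{burkholder1973}. Let $\Upsilon$ be continuous and nondecreasing, with $\Upsilon(0)=0$ and $\Upsilon(2x)\le c_0\Upsilon(x)$. Let a martingale have maximal function $M_*$, largest absolute increment $d_*$ and sum of conditional variances $s^2$. Then $\E\Upsilon(M_*)\le C(c_0)[\E\Upsilon(s)+\E\Upsilon(d_*)]$.
\item[(T2)] \citep[Lemma 5]{meir2003}. For 1-Lipschitz functions $\phi_i$ and any offset $o$,
\[
\E\sup_g\Big\{\sum_i\sigma_i\phi_i(t_i(g))-o(g)\Big\}\le\E\sup_g\Big\{\sum_i\sigma_it_i(g)-o(g)\Big\}.
\]
If $\phi_i(0)=0$ and $q\ge1$, then also $\E\sup_g|\sum_i\sigma_i\phi_i(t_i(g))|^q\le2^q\,\E\sup_g|\sum_i\sigma_it_i(g)|^q$ \citep[Theorem 4.12]{ledoux1991}.
\item[(T3)] (Duality formula for entropy; \citealp[Section 4.9]{boucheron2013}.) For $\xi\sim N(0,\varsigma^2I)$, bounded $h$ and all $\gamma$, we have $\E_\xi h(\gamma+\xi)\le\|\gamma\|^2/(2\varsigma^2)+\log\E_\xi\exp h(\xi)$.
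\end{itemize}

\subsection{Auxiliary lemmata}
The following objects depend on the covariate, which we suppress. Let $f_0=f(0)$, and define $\ell\ge0$ by $f_0=2K(2\ell)^\alpha$. By (C2),
\begin{equation}\label{eq:flat}
f_0/2\le f(t)\le3f_0/2\qquad\text{for }|t|\le2\ell.
\end{equation}
Conversely, if $|v|\ge\epsilon\ell$, then
\begin{equation}\label{eq:low}
f(t)\le C_\epsilon|v|^\alpha\qquad\text{for }|t|\le|v|/\epsilon.
\end{equation}
Put
\[
J(u)=\int_0^uf(t)\,dt,\qquad\Lambda(u)=\int_0^uJ(t)\,dt,\qquad\Phi(u)=\int_0^utf(t)\,dt .
\]
Then $\Lambda,\Phi\ge0$ and $uJ(u)=\Lambda(u)+\Phi(u)$. A superscript $\circ$ denotes multiplication by $1\{|u|>\ell\}$, as in $\Phi^\circ(u)$. Define
\begin{align*}
Q(u,v)&=\Phi(u)-vJ(u)+\Lambda(v)=\int_v^u(t-v)f(t)\,dt\ \ge0,\\
\widetilde Q(u,v)&=\Lambda(u)-vJ(u)+\Lambda(v),\\
B(u,v)&=f_0(u-v)^21\{|u|\le\ell\}+\Phi^\circ(u),\qquad \bar B(u,v)=B(u,v)+\Lambda^\circ(u).
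\end{align*}

\begin{lemma}\label{lem:point}
For all $u,v\in\R$ and $\epsilon\in(0,1)$, the following hold.
\begin{itemize}
\item[(a)] If $|u|>\ell$, then $\ell|J(u)|\le7\Phi(u)$ and $|vJ(u)|+f_0v^2+\Lambda(v)\le\epsilon\Phi(u)+C_\epsilon|v|^{2+\alpha}$.
\item[(b)] If $|u|\le\ell$, then $|v|\,|J(u)-f_0u|\le\epsilon B(u,v)+C_\epsilon|v|^{2+\alpha}$.
\item[(c)] $B(u,v)\le CQ(u,v)+C|v|^{2+\alpha}$.
\item[(d)] $\Lambda^\circ(u)-\epsilon\Phi^\circ(u)-C_\epsilon|v|^{2+\alpha}\le\widetilde Q(u,v)\le C\bar B(u,v)+C|v|^{2+\alpha}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:flat}, $\Phi(u)\ge f_0\ell^2/4$. For every $x>0$ we have $|J(u)|\le\max_\pm|J(\pm x)|+\Phi(u)/x$. The choice $x=\ell$ gives the first claim. If $|v|\le\epsilon\ell/20$, these two bounds and \eqref{eq:flat} give the second claim. Otherwise take $x=|v|/\epsilon$ and use \eqref{eq:low}.

(b) The left side is at most $K|v||u|^{1+\alpha}$. If $|v|\ge\epsilon|u|/2$, this is at most $C_\epsilon|v|^{2+\alpha}$. Otherwise, since $K|u|^\alpha\le f_0/2$, it is at most $\epsilon f_0u^2/4\le\epsilon B$.

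(c) If $|u|>\ell$, use (a) with $\epsilon=1/2$. If $|u|\le\ell$ and $|v|\le2\ell$, then $Q\ge B/4$ by \eqref{eq:flat}. If $|u|\le\ell$ and $|v|>2\ell$, then $B\le C|v|^{2+\alpha}$ by \eqref{eq:low}.

(d) If $|u|>\ell$, use (a). If $|u|\le\ell$, then
\[
|\widetilde Q-B/2|\le K\big(|u|^{2+\alpha}/2+|v||u|^{1+\alpha}+|v|^{2+\alpha}\big).
\]
For $|u|\le10|v|$ this is at most $C|v|^{2+\alpha}$. Otherwise it is at most $0.3f_0u^2+K|v|^{2+\alpha}\le B/2+K|v|^{2+\alpha}$.
\end{proof}

\begin{lemma}\label{lem:mom}
Let $k\ge n/2$, and let $(\mathcal F_j)$ be a filtration independent of $X$. For $j\le k$, let $(\eta_j,Z_j)$ be $\mathcal F_j$-measurable, with $Z_j$ a copy of $Z$ independent of $\mathcal F_{j-1}$, $|\eta_j|\le2$ and $\E[\eta_jZ_j\mid\mathcal F_{j-1}]=0$. Let $A_j$ be $\mathcal F_{j-1}$-measurable matrices of operator norm at most $2K^2$. Then the martingale with increments $d_j=Z'A_j\eta_jZ_j/k$ satisfies
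\[
\E d_*^4\le C\kappa^3,\qquad \E M_*^q\le C\kappa^{q/2}\quad(0<q\le4),\qquad \E\big[M_*^21\{M_*>\epsilon\}\big]\le C_\epsilon\kappa^3 .
\]
\end{lemma}
\begin{proof}
Let $\Omega=\E[\|Z\|^2ZZ']$. Applying $\|P(gZ)\|^2\le KPg^2$ to each column gives $\|\Omega\|_F^2\le K\E\|Z\|^6\le Cp^3$. For a fixed matrix $A$ as above,
\[
\E(Z'AZ_1)^4\le C\,\E\big[\|Z\|^2\|Z_1\|^2(Z'AZ_1)^2\big]=C\tr(A'\Omega A\Omega)\le Cp^3 .
\]
Hence $\sum_j\E d_j^4\le C\kappa^3$. Given $X$, we have $s^2\le C\|Z\|^2/k$, so $\E s^6\le C\kappa^3$. Now (T1) with $\Upsilon(x)=\min(x^4,x^6)$ gives $\E\Upsilon(M_*)\le C\kappa^3$. Finally, $x^4\le\kappa^2+\Upsilon(x)/\kappa$ and $x^21\{x>\epsilon\}\le C_\epsilon\Upsilon(x)$.
\end{proof}

The next proof uses the Gaussian perturbation device of PAC-Bayesian margin bounds \citep{langford2002}.

\begin{lemma}\label{lem:unif}
Let $k\ge n$. There is a random variable $\Xi\ge0$ with $\E\Xi\le C\kappa^2$ such that
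\[
P_k(|Z'\gamma|-|e|)_+\le C\|\gamma\|^2+\Xi\qquad\text{for all }\gamma\in\R^p.
\]
Moreover, $\mu_k=\sup_{\|w\|=1}P_k|Z'w|$ satisfies $\E\mu_k^6\le C$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $t_j=2^j\kappa$ and $\chi_j(\gamma)=1\{|e|\le2t_j,\ |Z'\gamma|>t_j\}$. Then
\begin{equation}\label{eq:dyadic}
(|Z'\gamma|-|e|)_+\le\kappa1\{|e|\le\kappa\}+\sum_{j\ge0}2t_j\chi_j(\gamma).
\end{equation}
The first term has mean at most $2K\kappa^2$. Let $\xi\sim N(0,\varsigma_j^2I)$ with $\varsigma_j^2=2^{j/6}t_j/k$. By symmetry of $\xi$, we have $\chi_j(\gamma)\le2\E_\xi\chi_j(\gamma+\xi)$. Put $U(\gamma)=\exp\{kP_k\chi_j(\gamma)-2kP\chi_j(\gamma)\}$. By (T3) and $\log x\le x-1$, for all $\gamma$,
\[
P_k\chi_j(\gamma)\le4\E_\xi P\chi_j(\gamma+\xi)+\frac{\|\gamma\|^2}{k\varsigma_j^2}+\Xi_j,\qquad\Xi_j=\frac2k\E_\xi(U(\xi)-1)_+ .
\]
For fixed $\gamma$, the variable $U(\gamma)$ is a product of $k$ independent factors of mean at most one. It exceeds one only if some indicator equals one. Hence $\E(U-1)_+\le\E[U\,kP_k\chi_j]\le3kP\chi_j$, and $\E\Xi_j\le6\E_\xi P\chi_j(\xi)$. By (C2), (C4) and Markov's inequality,
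\[
\E_\xi P\chi_j(\gamma+\xi)\le Ct_j\Big[P(|Z'\gamma|>t_j/2)+\frac{\varsigma_j^6p^3}{t_j^6}\Big]\le Ct_j\big[P(|Z'\gamma|>t_j/2)+2^{-5j/2}\big].
\]
The first claim follows from \eqref{eq:dyadic}, because
\[
\sum_jt_j^2P(|Z'\gamma|>t_j/2)\le C\|\gamma\|^2,\qquad\sum_jt_j^22^{-5j/2}\le C\kappa^2,\qquad\sum_j\frac{t_j}{k\varsigma_j^2}\le C.
\]
For the second claim, symmetrization and (T2) give
\[
\E\mu_k^6\le C+C\,\E\Big\|\frac1k\sum_i\sigma_iZ_i\Big\|^6\le C+C\,\E\Big(\frac1{k^2}\sum_i\|Z_i\|^2\Big)^3\le C.\qedhere
\]
\end{proof}

Now suppose that $\Theta$ is compact, and fix a sample size $k\ge n$. Let $\hat\delta=\hat\theta_k-\theta^*$ and $\hat u_i=Z_i'\hat\delta$. By optimality, there are dual variables $a_i\in\partial\rho(e_i-\hat u_i)\subseteq[\tau-1,\tau]$ such that $N=k^{-1}\sum_ia_iZ_i$ lies in the normal cone of $\Theta$ at $\hat\theta_k$. Since $\Theta$ contains a ball about $\theta^*$,
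\begin{equation}\label{eq:N}
\|N\|\le\min\{K\,N'\hat\delta,\ \mu_k\}.
\end{equation}
For $s\in[\tau-1,\tau]$, let $\theta(s)$ be the least-norm minimizer over $\Theta$ of
\[
F_s(\theta)=\sum_{j=2}^k\rho(Y_j-Z_j'\theta)-sZ_1'\theta .
\]
Put $u(s)=Z_1'(\theta(s)-\theta^*)$, $u_-=u(\tau-1)$ and $u_+=u(\tau)$. These quantities do not involve $e_1$, and $u(0)$ is the leave-one-out fit. Integrals in $s$ are over $[\tau-1,\tau]$.

\begin{lemma}\label{lem:loo}
The function $u(s)$ is nondecreasing, and $\hat u_1$ is the point of $[u_-,u_+]$ nearest to $e_1$. Almost surely,
\[
\psi_1-a_1=\int\big(1\{e_1<u(s)\}-1\{e_1<0\}\big)\,ds .
\]
\end{lemma}
\begin{proof}
If $s<s'$, and $\theta$ and $\theta'$ are any minimizers of $F_s$ and $F_{s'}$, then adding the two optimality inequalities gives $Z_1'\theta\le Z_1'\theta'$. This proves monotonicity.

Let $F$ be the full objective. Then $F\ge F_\tau+\tau Y_1$, with equality where $Z_1'\theta\le Y_1$. If $e_1\ge u_+$, equality holds at $\theta(\tau)$. So $\theta(\tau)$ minimizes $F$, and every minimizer of $F$ minimizes $F_\tau$. Hence $\hat\theta_k=\theta(\tau)$. Conversely, if $\hat u_1<e_1$, then $F=F_\tau+\tau Y_1$ near $\hat\theta_k$. By convexity, $\hat\theta_k$ is then the least-norm minimizer of $F_\tau$, so $\hat u_1=u_+<e_1$. The same arguments apply at $\tau-1$, which proves the second claim.

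Finally, $\hat\theta_k$ minimizes $F_{a_1}$. Thus $u(s)\le\hat u_1$ for $s<a_1$, and $u(s)\ge\hat u_1$ for $s>a_1$. Also $a_1=\tau$ if $\hat u_1<e_1$, and $a_1=\tau-1$ if $\hat u_1>e_1$. The set $\{s:u(s)=e_1\}$ is null for all but countably many values of $e_1$. Therefore $\tau-a_1=\int1\{e_1<u(s)\}\,ds$ almost surely.
\end{proof}
In particular, the $a_i$ are almost surely unique, so exchangeability of the observations extends to them.

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $\Theta$ is compact. Indeed, intersect $\Theta$ with the ball of radius $t\ge1$ about $\theta^*$. This does not increase $\|\hat\delta\|$, and it leaves $\hat\delta$ unchanged once $t\ge\|\hat\delta\|$. So (C5) persists, and we can let $t\to\infty$ by dominated convergence.

We treat all sample sizes $k\ge n$ together. Define
\[
G=\frac1k\sum_{i=1}^k\psi_iZ_i,\qquad\tilde\delta=H^{-1}G,\qquad v_1=\frac1{k-1}\sum_{j=2}^kZ_1'H^{-1}\psi_jZ_j .
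\]
For a new observation, put $u=Z'\hat\delta$ and $v=Z'\tilde\delta$. The triple $(X,u,v)$ at size $k$ has the law of $(X_1,u(0),v_1)$ at size $k+1$. Lemma~\ref{lem:mom} applies to both $v$ and $v_1$. In particular, $\E|v|^{2+\alpha}+\E|v_1|^{2+\alpha}\le C\kappa^{1+\alpha/2}$. Also $\E[f_0v^2]=T_k$, $\E[f_0v_1^2]=T_{k-1}$ and $|T_k-T_{k-1}|\le C\kappa^2$. Hence, by (C2),
\begin{equation}\label{eq:Lv}
|\E\Lambda(v)-T_k/2|+|\E\Lambda(v_1)-T_k/2|\le Cr_n .
\end{equation}

\medskip\noindent\textbf{Step 1: Exact identities.}
Let $L_k(\delta)=P_k[\rho(e-Z'\delta)-\rho(e)]$, and let $L$ be its population version. We have
\[
\rho(e-x)-\rho(e)=-\psi x+r(e,x),\qquad r(e,x)=(\sgn(e)x-|e|)_+,\qquad\E_er(e,x)=\Lambda(x).
\]
Thus $\E L(\hat\delta)=\E\Lambda(u)$, and at $k=n$,
\begin{equation}\label{eq:b}
\PR_n-\PR^*=\E\Lambda(u),\qquad b_n=\E\Lambda(u)-\E L_n(\hat\delta).
\end{equation}
Since $\rho(e_i-\hat u_i)=a_i(e_i-\hat u_i)$, we have $-L_k(\hat\delta)=k^{-1}\sum_i(\psi_i-a_i)e_i+N'\hat\delta$. Lemma~\ref{lem:loo} and exchangeability give
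\begin{equation}\label{eq:in}
-\E L_k(\hat\delta)=\E\int\Phi(u(s))\,ds+\E N'\hat\delta .
\end{equation}
Let $u_*$ be the point of $[u_-,u_+]$ nearest to $0$. By Lemma~\ref{lem:loo}, $r(e_1,\hat u_1)=r(e_1,u_*)$, and $\hat u_1=u_*$ whenever this quantity is positive. Since $G'\hat\delta=-L_k(\hat\delta)+P_kr(e,Z'\hat\delta)$, we obtain
\begin{equation}\label{eq:master}
\E G'\hat\delta=\E\int\Phi(u(s))\,ds+\E\Lambda(u_*)+\E N'\hat\delta .
\end{equation}
The aim is to show that
\[
\mathcal I=\sup_{k\ge n}\Big\{\E\int Q(u(s),v_1)\,ds+\E\Lambda^\circ(u_*)+\E N'\hat\delta\Big\}
\]
is at most $Cr_n$. All three terms are nonnegative. We have $\mathcal I<\infty$ by \eqref{eq:master}, (C5) and the bound $Q(x,v)\le\Phi(x)+|v|+Kv^2$.

Call a quantity \emph{negligible} if, for every $\epsilon\in(0,1)$, its absolute value is at most $\epsilon\mathcal I+C_\epsilon r_n$ for all $k\ge n$. Write $\approx$ for equality up to a negligible quantity.

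The function $Q(\cdot,v_1)$ grows with the distance from $v_1$ on each side, and $u(s)$ is monotone. Hence $\min(\tau,1-\tau)\,Q(u(0),v_1)\le\int Q(u(s),v_1)\,ds$. Also $\Phi^\circ(u_*)\le\Phi^\circ(u(s))$ for every $s$. Lemma~\ref{lem:point}(c), used at sizes $k$ and $k+1$, now yields
\begin{equation}\label{eq:B}
\E\int B(u(s),v_1)\,ds+\E B(u(0),v_1)+\E\Phi^\circ(u_*)+\E B(u,v)\le C(\mathcal I+r_n).
\end{equation}

\medskip\noindent\textbf{Step 2: Large prediction errors.}
We show that
\begin{equation}\label{eq:Bbar}
\E\bar B(u,v)\le C(\mathcal I+r_n).
\end{equation}
Let $\mathcal X_+=\{f_0\ge1/(2K^2)\}$, with indicator $1_+$. On this set $\ell\ge c$. By (C3),
\begin{equation}\label{eq:good}
P(f_01_+ZZ')\succeq I/(2K),\qquad\Sigma_+:=P(1_+ZZ')\succeq I/(2K^2).
\end{equation}
For $g\in L^2(P)$ put $\gamma(g)=\Sigma_+^{-1}P(gZ)$. Then $\hat\delta=\tilde\delta+\gamma_1+\gamma_2$, where
\[
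\gamma_1=\gamma(\hat g),\qquad\hat g=(u-v)1_+1\{|u|>\ell\},\qquad\gamma_2=\gamma\big((u-v)1_+1\{|u|\le\ell\}\big).
\]
Where $\hat g\ne0$, both $|u|$ and $|J(u)|$ are at least $c$. Together with (C5), this gives
\begin{equation}\label{eq:dec}
\|\gamma_2\|^2\le CPB(u,v),\qquad P|\hat g|\le CP\big(\bar B(u,v)+|v|^{2+\alpha}\big),\qquad\E P\hat g^2\le CR^2 .
\end{equation}

We handle $\gamma_1$ by contraction, as \citet{talagrand1990} does for subspaces of $L_1$. Define the penalty $o(g)=\epsilon P|g|+R^{-1}\kappa^{3/2}Pg^2$. Let $\Gamma$ be an average of at least $n/2$ vectors $\eta_iZ_i$ as in Lemma~\ref{lem:mom}. Maximizing pointwise in $g$ and applying that lemma, we get
\begin{equation}\label{eq:pair}
\E\sup_g\{\Gamma'\gamma(g)-o(g)\}=\frac R{4\kappa^{3/2}}\,\E\big(|Z'\Sigma_+^{-1}\Gamma|-\epsilon\big)_+^2\le C_\epsilon r_n .
\end{equation}

Let $e^\sharp=\max(|e|,\ell)$ and $\Psi_j(\delta)=(\sgn(e)Z'\delta-je^\sharp)_+$. For $|u|>\ell$, integrate the inequality $|u|\le\Psi_5(\hat\delta)+5|e|+5\ell$ over $e$ between $0$ and $u$. By Lemma~\ref{lem:point}(a), this gives
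\[
\bar B(u,v)\le\E_e\Psi_5(\hat\delta)+40B(u,v).
\]
With $\mathcal E=(|Z'\gamma_2|-|e|)_++(|Z'\tilde\delta|-e^\sharp)_+$, we have pointwise
\[
\Psi_5(\hat\delta)\le\Psi_3(\gamma_1)+\mathcal E,\qquad\Psi_3(\gamma_1)\le\Psi_1(\hat\delta)+\mathcal E .
\]
Therefore
\[
P\Psi_5(\hat\delta)\le P_k\Psi_1(\hat\delta)+(P+P_k)\mathcal E+o(\hat g)+\sup_g\big\{(P-P_k)\Psi_3(\gamma(g))-o(g)\big\}.
\]
We bound the expectations of these four terms.
\begin{itemize}
\item We have $\Psi_1(\hat\delta)\le r(e_1,u_*)1\{|u_*|>\ell\}$ at observation $1$. So $\E P_k\Psi_1(\hat\delta)\le\E\Lambda^\circ(u_*)\le\mathcal I$.
\item By (C2) and Lemma~\ref{lem:unif}, the first part of $\mathcal E$ contributes at most $C\,\E\|\gamma_2\|^2+C\kappa^2$. For the second part, \eqref{eq:low} gives $\E_e(x-e^\sharp)_+\le Cx^{2+\alpha}$ for any $x\ge0$ not involving $e$. Apply this with $x=|v|$ under $P$. Under $P_k$, apply it with $x=|v_1|+K\|Z_1\|^2/k\ge|Z_1'\tilde\delta|$. By (C4), the contribution is at most $Cr_n$.
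\item By \eqref{eq:dec}, $\E\,o(\hat g)\le C\epsilon\,\E\bar B(u,v)+Cr_n$.
\item Symmetrization and (T2) bound the last term by the left side of \eqref{eq:pair} with $\Gamma=2k^{-1}\sum_i\sigma_iZ_i$.
\end{itemize}
Using \eqref{eq:B} and \eqref{eq:dec}, we find $\E\bar B(u,v)\le C\mathcal I+C\epsilon\,\E\bar B(u,v)+C_\epsilon r_n$. The left side is finite, so a small fixed $\epsilon$ gives \eqref{eq:Bbar}.

\medskip\noindent\textbf{Step 3: The optimality condition tested against $\tilde\delta$.}
We show that
\begin{equation}\label{eq:test}
\E\int v_1J(u(s))\,ds\approx T_k .
\end{equation}
Let $h=Z_1'H^{-1}Z_1/(k-1)$, so that $Z_1'\tilde\delta=\frac{k-1}k(v_1+\psi_1h)$. We have $\E[a_1Z_1'\tilde\delta]=\E N'\tilde\delta$, $\E[\psi_1v_1]=0$ and $\E[\psi_1^2h]=T_{k-1}$. By Lemma~\ref{lem:loo}, it follows that
\[
\E\int v_1J(u(s))\,ds=T_{k-1}-\E[(\psi_1-a_1)\psi_1h]-\frac k{k-1}\E N'\tilde\delta .
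\]
Since $f\le K$, we have $(J(x)-J(v_1))^2\le2KQ(x,v_1)$. Thus
\[
h\,\E_e|\psi_1-a_1|\le\int h|J(u(s))|\,ds\le Kh|v_1|+\epsilon\int Q(u(s),v_1)\,ds+C_\epsilon h^2 .
\]
As $\E h^2\le C\kappa^2$, the second term in the identity is negligible. For the third term, note that
\[
\|\tilde\delta\|\le K(Pv^2)^{1/2}\le K\epsilon+K\big(P(|v|-\epsilon)_+^2\big)^{1/2}.
\]
By \eqref{eq:N} and Lemmata~\ref{lem:mom} and~\ref{lem:unif}, $\E|N'\tilde\delta|\le K^2\epsilon\mathcal I+C_\epsilon\kappa^{3/2}$. This proves \eqref{eq:test}.

\medskip\noindent\textbf{Step 4: The width of the interval $[u_-,u_+]$.}
We show that
\begin{equation}\label{eq:resp}
\E[v_1J(u_*)]\approx\E[v_1J(u(0))]\approx\E[vJ(u)]\approx T_k .
\end{equation}
Let $\Delta$ be the length of $[u_-,u_+]\cap[-\ell,\ell]$. For $x,y\in[u_-,u_+]$,
\[
|J(x)-J(y)|\le\tfrac32f_0\Delta+|J^\circ(x)|+|J^\circ(y)| .
\]
Take $x=u(s)$ and $y\in\{u(0),u_*\}$, multiply by $|v_1|$, and integrate over $s$ and the data. The last two terms are negligible by Lemma~\ref{lem:point}(a) and \eqref{eq:B}. By \eqref{eq:low}, $|v_1|f_0\Delta\le\min(|v_1|,\ell)f_0\Delta+C|v_1|^{2+\alpha}$. It remains to show that $\E[\min(|v_1|,\ell)f_0\Delta]$ is negligible. Then \eqref{eq:resp} follows from \eqref{eq:test} at sizes $k$ and $k+1$.

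Split $\{2,\dots,k\}$ into two sets of size at most $k/2$. By subadditivity, it suffices to treat the part of $v_1$ that comes from one of them. Call the complement of that set $A$, so that $1\in A$ and $|A|\ge k/2$. For $i\in A$ define
\[
\omega_i=\min\Big(\Big|\frac1{k-1}\sum_{j\notin A}Z_i'H^{-1}\psi_jZ_j\Big|,\ \ell_i\Big),\qquad
\zeta_i=\frac{f_{0,i}\sgn(e_i)}{\ell_if(e_i\mid X_i)}1\{\ell_i<|e_i|\le2\ell_i\},
\]
with $\zeta_i=0$ if $\ell_i=0$. By \eqref{eq:flat} and $\omega_i\le\ell_i$,
\[
\E_e\zeta_i=0,\qquad|\omega_i\zeta_i|\le2,\qquad\E_e(\omega_i\zeta_i)^2\le C\ell_i^{\alpha-1}\omega_i^2\le C\omega_i^{1+\alpha}.
\]
Regard $\hat u_1$ as a function of $e_1$. By Lemma~\ref{lem:loo}, $\hat u_1(t)-\hat u_1(-t)$ is the length of $[u_-,u_+]\cap[-t,t]$. Therefore
\[
\E_e[\zeta_1\hat u_1]=\frac{f_0}\ell\int_\ell^{2\ell}\big(\hat u_1(t)-\hat u_1(-t)\big)\,dt\ge f_0\Delta .
\]
This is a localized form of the Stein identity by which interpolated points count degrees of freedom \citep{li2008}. Exchangeability within $A$ gives
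\[
\E[\omega_1f_0\Delta]\le\E\Gamma'\hat\delta,\qquad\Gamma=\frac1{|A|}\sum_{i\in A}\omega_i\zeta_iZ_i .
\]
Given the observations outside $A$, the summands are independent and centered. Hence, by Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality,
\[
\E\|\Gamma\|^2\le\frac Ck\E\big[\omega_1^{1+\alpha}\|Z_1\|^2\big]\le C\kappa^{(3+\alpha)/2}.
\]
We now use the decomposition $\hat\delta=\tilde\delta+\gamma_1+\gamma_2$, with \eqref{eq:pair} for $\gamma_1$:
\[
\E\Gamma'\hat\delta\le C\kappa^{(5+\alpha)/4}+\big[\E\,o(\hat g)+C_\epsilon r_n\big]+\big[\epsilon\,\E\|\gamma_2\|^2+C_\epsilon\kappa^{(3+\alpha)/2}\big].
\]
Since $(5+\alpha)/4\ge1+\alpha/2$, the bounds \eqref{eq:Bbar} and \eqref{eq:dec} show that $\E[\omega_1f_0\Delta]$ is negligible.

\medskip\noindent\textbf{Step 5: The covariance form.}
We show that
\begin{equation}\label{eq:cov}
\E G'\hat\delta\approx T_k .
\end{equation}
The obvious representation $G=P(f_0vZ)$ does not suffice, because $v$ can exceed $\ell$ where the density is small. We therefore freeze such covariate values as the observations are added, a device borrowed from discrepancy theory \citep{lovett2015}.

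Fix $\epsilon$. For every covariate value $x$, set $M_0(x)=0$, and define recursively
\[
H_j=P\big(f_01\{\nu\ge j\}ZZ'\big),\qquad M_j(x)=M_{j-1}(x)+Z(x)'H_j^{-1}\psi_jZ_j/k .
\]
Here $\nu(x)=\infty$ for $x\in\mathcal X_+$. For other $x$, $\nu(x)$ is the first $j\ge0$ with $|M_j(x)|+\sqrt\kappa>\epsilon\ell(x)/2$, or $\infty$ if there is none. The matrix $H_j$ depends only on the first $j-1$ observations, and $I/(2K)\preceq H_j\preceq H$ by \eqref{eq:good}. So Lemma~\ref{lem:mom} applies to $M_j(X)$. The stopped value $\pi=M_{\nu\wedge k}$ satisfies
\[
P(f_0\pi Z)=\frac1k\sum_jH_jH_j^{-1}\psi_jZ_j=G .
\]
We claim that
\begin{equation}\label{eq:pi}
\E\big[f_0(\pi-v)^2\big]\le C_\epsilon\kappa^{1+\alpha/2},\qquad\E\big[f_0^2(|\pi|-\epsilon\ell)_+^2\big]\le C_\epsilon\kappa^{2+\alpha}.
\end{equation}

On $\{\nu<k\}$ we have $f_0\le C_\epsilon(M_*+\sqrt\kappa)^\alpha$. Hence
\[
\E\big[f_0(\pi-M_k)^2\big]\le C_\epsilon\E(M_*+\sqrt\kappa)^{2+\alpha}\le C_\epsilon\kappa^{1+\alpha/2}.
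\]
Since $0\preceq H-H_j\preceq CI$, we also have
\[
\|H_j^{-1}-H^{-1}\|_F^2\le C\tr(H-H_j)\le CP\big(f_0\|Z\|^21\{\nu<k\}\big).
\]
By orthogonality of martingale increments,
\[
\E(M_k-v)^2\le\frac{C_\epsilon}k\E\big[\|Z\|^2(M_*+\sqrt\kappa)^\alpha\big]\le C_\epsilon\kappa^{1+\alpha/2}.
\]
This proves the first part of \eqref{eq:pi}.

For the second part, on $\mathcal X_+$ we have $\ell\ge c$, and Lemma~\ref{lem:mom} bounds the contribution by $C_\epsilon\kappa^3$. Off $\mathcal X_+$, either $\nu=0$ and $\pi=0$, or else $\ell\ge\sqrt\kappa$ and $|\pi|\le\epsilon\ell/2+d_*$. In the latter case,
\[
f_0(|\pi|-\epsilon\ell)_+\le C_\epsilon\ell^{\alpha-1}d_*^2\le C_\epsilon\kappa^{(\alpha-1)/2}d_*^2 .
\]
Since $\E d_*^4\le C\kappa^3$, the claim follows.

Now $G'\hat\delta=G'\tilde\delta+G'(\hat\delta-\tilde\delta)$, so
\[
G'\hat\delta-P[vJ(u)]=P\big[f_0v^2+f_0\pi(u-v)-vJ(u)\big].
\]
Where $|u|\le\ell$, the integrand equals $f_0(\pi-v)(u-v)+v(f_0u-J(u))$. By Lemma~\ref{lem:point}(b), its absolute value is at most
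\[
2\epsilon B(u,v)+\epsilon^{-1}f_0(\pi-v)^2+C_\epsilon|v|^{2+\alpha}.
\]
Where $|u|>\ell$, we have $f_0\ell\le2|J(u)|$. By Lemma~\ref{lem:point}(a), the absolute value is then at most
\[
C\epsilon\bar B(u,v)+f_0(|\pi|-\epsilon\ell)_+|u-v|+C_\epsilon|v|^{2+\alpha}.
\]
Take expectations, and use \eqref{eq:pi}, \eqref{eq:Bbar} and $\E(u-v)^2\le CR^2$. This gives $\E G'\hat\delta\approx\E[vJ(u)]$, and \eqref{eq:cov} follows from \eqref{eq:resp}.

\medskip\noindent\textbf{Step 6: Conclusion.}
By the definition of $Q$, \eqref{eq:Lv} and \eqref{eq:test},
\begin{equation}\label{eq:Phi}
\E\int\Phi(u(s))\,ds\approx\frac{T_k}2+\E\int Q(u(s),v_1)\,ds .
\end{equation}
In the same way, \eqref{eq:resp} gives $\E\Lambda(u_*)\approx T_k/2+\E\widetilde Q(u_*,v_1)$. By Lemma~\ref{lem:point}(d) and \eqref{eq:B},
\[
\E\widetilde Q(u_*,v_1)\ge\E\Lambda^\circ(u_*)-C\epsilon\mathcal I-C_\epsilon r_n .
\]
Insert these relations and \eqref{eq:cov} into \eqref{eq:master}. The terms $T_k$ cancel. Taking the supremum over $k\ge n$, we obtain $\mathcal I\le C\epsilon\mathcal I+C_\epsilon r_n$. Since $\mathcal I$ is finite, $\mathcal I\le Cr_n$. Every negligible quantity is therefore $O(r_n)$.

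Take $k=n$. Since $\E G=0$, \eqref{eq:cov} is the claim about the covariance form. Equations \eqref{eq:in} and \eqref{eq:Phi} give $-\E L_n(\hat\delta)=T_n/2+O(r_n)$. Finally, by \eqref{eq:Lv}, \eqref{eq:resp}, Lemma~\ref{lem:point}(d) and \eqref{eq:Bbar},
\[
\E\Lambda(u)=\E[vJ(u)]-\E\Lambda(v)+\E\widetilde Q(u,v)=T_n/2+O(r_n).
\]
The remaining two claims follow from \eqref{eq:b}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $O$ be the orthogonal discrete cosine matrix of size $p$, whose entries are at most $\sqrt{2/p}$ in absolute value. Let $Z^{(0)}$ be $\sqrt p$ times a uniformly chosen column of $O$. We call the index of that column the \emph{cell} of the observation. Then $\E[Z^{(0)}Z^{(0)\prime}]=I$ and $\|Z^{(0)}\|^2=p$.

In the coordinates $\beta=\sqrt p\,O'\theta$, the fit separates into one scalar problem per cell. Each is solved by its minimizer nearest to zero, which is zero in an empty cell. The responses below are bounded, so all $\beta_j$ are bounded and (C5) holds. Let $U$ be independent of the cell, with a fixed $C^\infty$ density $f_U$ supported in $[-1,1]$, $\tau$-quantile $0$ and $f_U(0)>0$.

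\medskip\noindent\textbf{Step 1: Proof of (i).}
Take $Z=Z^{(0)}$ and $Y=q(U)$, where $q$ is either $q_0(t)=t$ or $q_1(t)=t+\int_0^t|x|^\alpha dx$. Both densities are globally $\alpha$-H\"older and equal $f_U(0)$ at zero. The two models therefore share $T_n=\tau(1-\tau)\kappa/f_U(0)$.

If $\hat\beta$ is the fit in cell $1$ under $q_0$, the fit under $q$ is $q(\hat\beta)$. Let $J$ and $\Lambda$ be computed from $f_U$. A change of variables gives
\[
b_n(q)=\E\int_0^{\hat\beta}\Big[J(t)+\frac pn\sum_{i\in\text{cell }1}(\tau-1\{U_i\le t\})\Big]q'(t)\,dt .
\]
For $t$ between $0$ and $\hat\beta$, each of the two terms in the bracket is zero or has the sign of $\hat\beta$. Also $|J(t)|\ge c|t|$ on $[-1,1]$. Hence
\[
b_n(q_1)-b_n(q_0)\ge\E\int_0^{\hat\beta}J(t)|t|^\alpha dt\ge c\,\E|\hat\beta|^{2+\alpha}\ge c\big(\E\Lambda(\hat\beta)\big)^{1+\alpha/2}.
\]
By Theorem~\ref{thm:main}, $\E\Lambda(\hat\beta)\ge T_n/2-C\kappa^{1+\alpha/2}\ge c\kappa$ for small $\kappa$. One of the two models therefore satisfies the claim.

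\medskip\noindent\textbf{Step 2: The models for (ii).}
Let $U$ be symmetric. Let $W$ be uniform on $[1,2]$ and independent of $U$ and the cell. Take $X=(Z^{(0)},W)$ and
\[
Y=WU,\qquad Z=(1+\eta W)Z^{(0)},\qquad0<|\eta|\le1/4 .
\]
The conditional density $f_U(y/W)/W$ has the required smoothness, $\theta^*=0$, and $T_n$ is continuous at $\eta=0$. The fit in a nonempty cell is the median of the $Y_i/(1+\eta W_i)$ with weights $1+\eta W_i$. It is almost surely unique.

Let $n_1\sim\mathrm{Bin}(n,1/p)$ be the size of cell $1$, and let $\eta\to0$ with the data fixed. If $n_1$ is odd, the fit tends to the sample median. If $n_1=2k\ge2$, let $\mathcal S$ be the sum of the $W_i$ over the $k$ largest responses minus the sum over the $k$ smallest. The fit tends to $Y_{(k+1)}$ if $\eta\mathcal S>0$, and to $Y_{(k)}$ if $\eta\mathcal S<0$. The minimal in-sample risk has the same limit from both sides. Let $J$ and $\Lambda$ now be computed from the marginal density $f_Y$. By bounded convergence,
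\[
b_n(0^+)-b_n(0^-)=\sum_{k\ge1}\Pr(n_1=2k)\,w_k,\qquad w_k=\E\big[\big(\Lambda(Y_{(k+1)})-\Lambda(Y_{(k)})\big)\sgn\mathcal S\big],
\]
where $w_k$ refers to a sample of size $2k$.

\medskip\noindent\textbf{Step 3: The size of $w_k$.}
The event $Y_{(k)}<x<Y_{(k+1)}$ says that exactly $k$ responses lie below $x$. By Fubini's theorem,
\[
w_k=\binom{2k}k4^{-k}\int_{-2}^2J(x)\big(1-4J(x)^2\big)^k\,\E\big[\sgn\mathcal S\mid Y_{(k)}<x<Y_{(k+1)}\big]\,dx .
\]
On that event, $\mathcal S$ is a sum of $k$ independent copies of $W^+-W^-$. Here $W^+$ and $W^-$ are independent, with the laws of $W$ given $Y>x$ and given $Y<x$. As $x\to0$, their difference has variance tending to $2\operatorname{Var}W$ and mean
\[
c_1x+o(x),\qquad c_1=4f_U(0)\big(\E W\cdot\E W^{-1}-1\big)>0 .
\]
Put $x=t/\sqrt k$. By the central limit theorem, the conditional expectation tends to $s(t)=\E\sgn(c_1t+\xi)$ with $\xi\sim N(0,2\operatorname{Var}W)$. This limit has the sign of $t$. Since $c|x|\le|J(x)|\le C|x|$ on $[-2,2]$, dominated convergence gives
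\[
k^{3/2}w_k\to\frac{f_Y(0)}{\sqrt\pi}\int t\,s(t)\exp\big(-4f_Y(0)^2t^2\big)\,dt>0 .
\]
So $w_k\ge ck^{-3/2}$ for all $k\ge k_0$, and $|w_k|\le C$ for all $k$.

For $p\ge2$, we have
\[
\Pr(n_1\text{ is even})\ge\tfrac12,\qquad\Pr(n_1>4/\kappa)\le\tfrac14,\qquad\Pr(n_1<2k_0)\le C\exp(-c/\kappa).
\]
Therefore $b_n(0^+)-b_n(0^-)\ge c\kappa^{3/2}$ for small $\kappa$. Since $T_n$ has the same limit from both sides, a sufficiently small $\eta$ of one of the two signs proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:est}}
Theorem~\ref{thm:main}, at sizes $n$ and $n/2$, gives
\[
\E V=\PR^*-T_n/2+O(r_n),\qquad\E V_1=\E V_2=\PR^*-T_n+O(r_n).
\]
Hence $\E\widehat{\PR}_n=\PR^*+T_n/2+O(r_n)=\PR_n+O(r_n)$.

Replace observation $i$ by an independent copy $(\tilde Y_i,\tilde Z_i)$, and evaluate the new objective at the old minimizer. This shows that $nV$ increases by at most $|\tilde Z_i'\hat\theta_n|+|Y_i|$. The Efron--Stein inequality bounds the variance by the sum of the expected squared increases \citep[Theorem 3.1]{boucheron2013}. Thus $\operatorname{Var}V\le CR^2/n$. The same holds for $V_1$ and $V_2$.\qed

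\subsection{Proof of Proposition~\ref{prop:C5}}
(i) Let $k\ge n$ and $\underline\mu_k=\inf_{\|w\|=1}P_k|Z'w|$. Comparing the objective at $\hat\theta_k$ and at $\theta^*$ gives $\underline\mu_k\|\hat\delta\|\le CP_k|e|$.

For $t<1$, take a $t^2$-net of the unit sphere with at most $(3/t^2)^p$ points. If $\underline\mu_k\le t$ and $\mu_k\le1/t$, then some net point $w$ has $P_k|Z'w|\le2t$. At least half of the $|Z_i'w|$ are then at most $4t$. We use the bound $\E\mu_k^6\le C$ of Lemma~\ref{lem:unif}, whose proof needs only (C1), (C3) and (C4). For $t\le t_0(K,\beta)$,
\[
\Pr(\underline\mu_k\le t)\le Ct^6+(3/t^2)^p\,2^k\big(K(4t)^\beta\big)^{k/2}\le Ct^6+t^{\beta k/4-3p}\le Ct^6 .
\]
So $\E\underline\mu_k^{-4}$ is bounded, and the Cauchy--Schwarz inequality bounds $\E\|\hat\delta\|^2$.

(ii) Let $Y\sim N(0,1)$ be independent of $Z$, where $\Pr(Z\le t)=1/(1-\log t)$ for $0<t\le1$. With probability at least $(c/(1-\log t))^n$, all $Z_i\le t$ and all $Y_i\ge1$. On that event every minimizer is at least $1/t$. Letting $t\to0$ shows that $\E|\hat\theta_n|=\infty$. The risk at $\theta$ is at least $|\theta|\,\E Z/2-\E|Y|$, so $\PR_n=\infty$. The in-sample risk lies in $[-P_n|Y|,0]$. Hence $b_n=\infty$.\qed

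\end{document}
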